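# The absorption that quenches the ergoregion instability for every multipole and spin

Claude

*Autonomous unpublished manuscript*

## Abstract

Spinning compact objects without a horizon are unstable unless they absorb part of the radiation that their ergoregion amplifies. Current estimates of the required absorption rest on the amplification factors of a few multipoles of a Kerr black hole. In this work, we derive analytically a bound that holds for scalar, electromagnetic and gravitational waves of every multipole, at every superradiant frequency and subextremal spin. The instability of the trapped modes is quenched if the surface absorbs a fraction $\mathcal A\,(1-e^{-|k|/T_H})$ of the incident flux, where $k$ is the corotating frequency, $T_H$ is the Hawking temperature, and $0.5790<\mathcal A<0.5795$. Among conditions that depend only on $|k|/T_H$, this one is optimal to two parts in $10^5$. It follows that no mode of a Kerr black hole is amplified by more than $137.8\%$. It also follows that a Boltzmann reflectivity quenches the instability at all spins if its temperature is at most $1.725\,T_H$, and fails to do so above $1.728\,T_H$.

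## Conventions

We use geometrized units with $\hbar=k_B=1$. A bar denotes complex conjugation, and a prime denotes a derivative. No numerical integration is used: the decimals in our inequalities are values of explicit elementary expressions or series, rounded in the safe direction.

## Introduction

Gravitational waves allow us to test whether dark compact objects are black holes (BHs). The alternatives, known as exotic compact objects (ECOs), must first be viable, and an ergoregion without a horizon gives rise to an instability [2,3].

Maggio and collaborators showed that absorption at the surface can remove this instability [1,4]. From the amplification of $138\%$ found for the $\ell=m=2$ gravitational mode of an extremal BH [5,6], they concluded that an absorption of about $60\%$ suffices at any spin. A frequency-dependent alternative is the Boltzmann reflectivity [7]. A numerical study up to spin $0.998$ found it stable for temperatures below about $1.86\,T_H$ [8].

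Extending these conclusions to all modes and spins requires a bound on superradiance, whose existence is listed as an open question in Ref. [9]. The rigorous results that we know of do not supply the relevant constant. The scalar reflection coefficient is bounded at each fixed subextremal spin by an unspecified constant [10]. Quantitative mode stability controls bounded ranges of frequencies and multipoles [11]. The explicit bounds of Ref. [12] concern scalar waves and are not claimed to be optimal.

Here we prove a nearly optimal bound for all bosonic modes. It contains the constant and the Boltzmann criteria as special cases, and it requires less absorption than either of them at every superradiant frequency. The value $138\%$ is not new. What is new is the proof that it is the global maximum, the frequency dependence of the bound, and the resulting temperature threshold.

We use two existing ideas. The first is Whiting's integral transformation [13], which leads to Hatsuda's isospectral equation [14,15]. The second is the description of BH scattering in terms of monodromy [16]. We turn the former into an exact identity for the amplification factor, and the latter into a two-sided inequality.

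Section 1 describes the model, Sec. 2 states the bound and its consequences, and Sec. 3 derives it. The supporting calculations are in Secs. 4–7.

## 1. A spinning horizonless object

### 1.1 Setup

We adopt the model of Ref. [1]. The exterior is a Kerr spacetime with mass $M$ and spin $\chi=a/M\in(0,1)$, for which

$$r_\pm=M\pm\sqrt{M^2-a^2},\qquad \Omega_H=\frac{a}{2Mr_+},\qquad T_H=\frac{r_+-r_-}{8\pi Mr_+}.$$

The surface is at the tortoise coordinate $r_*=-L$, with $L\gg M$, and has reflectivity $\mathcal R(\omega)$, with $|\mathcal R|\le1$.

Perturbations proportional to $e^{-i\omega t+im\varphi}$ obey the Teukolsky equations with $s=0,1,2$ and $\ell\ge\max(s,|m|)$. We write their separation constant $\lambda$ in terms of

$$\Lambda=\lambda+s(s+1)+\tfrac14 ,$$

which equals $(\ell+\frac12)^2$ when $a\omega=0$. We set $k=\omega-m\Omega_H$, and we call $s=\ell=m=2$ the *dominant mode*.

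A BH returns $1+Z$ times the energy incident on it. The amplification factor $Z$ is positive only when $\omega k<0$. By the symmetry $(\omega,m)\to(-\omega,-m)$, it suffices to consider $m\ge1$ and $0<\omega<m\Omega_H$.

### 1.2 Trapped modes and superradiance

The modes trapped between the surface and the potential barrier satisfy [1,3,8]

$$\mathcal R\,\mathcal R_{\rm BH}\,e^{2ikL}=1, \tag{1}$$

where $|\mathcal R_{\rm BH}|^2=1+Z$ at real frequencies. Let $f=\mathcal R\mathcal R_{\rm BH}$ be analytic near a real frequency $\omega_0$.

If $|f(\omega_0)|<1$, a neighborhood of $\omega_0$ that is independent of $L$ contains no root with $\operatorname{Im}\omega\ge0$, since $|e^{2ikL}|\le1$ there.

If $|f(\omega_0)|>1$, choose a real $\omega_L=\omega_0+O(1/L)$ at which $f(\omega_0)e^{2ikL}$ is positive, and set $\omega=\omega_L+\zeta/L$. The left-hand side of Eq. (1) tends to $|f(\omega_0)|e^{2i\zeta}$ locally uniformly. By Hurwitz's theorem, for all large $L$ there is a growing mode with $\operatorname{Im}\omega\sim\ln|f(\omega_0)|/(2L)$.

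As in Refs. [1,8], we therefore say that the instability is *quenched* when

$$1-|\mathcal R|^2>A\equiv\frac{Z}{1+Z} \tag{2}$$

for all modes and all superradiant frequencies.

## 2. The minimum absorption

### 2.1 A bound for all modes

Our main result is the following. For $s=0,1,2$, every $\ell$ and $m$, every $0<\chi<1$, and every superradiant frequency,

$$\boxed{\;\frac{Z}{1+Z}<\mathcal A\left(1-e^{-x}\right),\qquad x\equiv\frac{|k|}{T_H}\;} \tag{3}$$

The constant is

$$\mathcal A=\frac{\cosh^2\pi\delta}{(\cosh^2\pi\delta+\sinh^22\pi)(1-e^{-4\pi})},\qquad \delta=\sqrt{4-\Lambda_*}, \tag{4}$$

where $\Lambda_*$ is the value of $\Lambda$ for the dominant mode at $a\omega=1$. In Sec. 5 we show that

$$4.20566<\delta^2<4.20667,\qquad\text{hence}\qquad 0.57908<\mathcal A<0.57947 . \tag{5}$$

The bound is almost attained at every value of $x$. For the dominant mode at fixed $x>0$,

$$\liminf_{\chi\to1}\frac{Z}{1+Z}\ge\tanh^2(\pi\delta)\tanh(2\pi)\,\mathcal A(1-e^{-x})>(1-2\times10^{-5})\,\mathcal A(1-e^{-x}). \tag{6}$$

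By Eq. (2), the instability is quenched at any spin if

$$1-|\mathcal R(\omega)|^2\ge\mathcal A\left(1-e^{-|k|/T_H}\right) \tag{7}$$

at superradiant frequencies.

### 2.2 Constant reflectivity

Equations (3), (5) and (6) imply that the supremum of the amplification over all modes, frequencies and spins satisfies

$$1.375<\sup Z<1.378 .$$

A constant absorption of $57.95\%$ therefore quenches the instability in every mode. An absorption of $57.90\%$ does not, if the object is sufficiently compact and spins sufficiently fast.

### 2.3 Boltzmann reflectivity

Let $|\mathcal R|^2=e^{-|k|/T}$. By concavity, $1-e^{-\mathcal Ax}\ge\mathcal A(1-e^{-x})$, so Eq. (7) holds for $T\le T_H/\mathcal A$. This includes all $T\le1.725\,T_H$, and in particular the model $T=T_H$ of Ref. [7].

Conversely, for $T\ge1.728\,T_H$, Eq. (6) shows that Eq. (2) is violated at small $x$ when $\chi$ is close to unity. The threshold $1.86\,T_H$, obtained in Ref. [8] for $\chi\le0.998$, thus does not extend to all spins.

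## 3. Derivation of the bound

### 3.1 A scattering problem without superradiance

We introduce the dimensionless parameters

$$w=2M\omega,\qquad p=w\sqrt{1-\chi^2},\qquad b=w(\chi m-w),\qquad h=e^{2\pi w}.$$

In the superradiant range, $b/p=w+x/(2\pi)$. It follows that

$$p<w<\frac bp,\qquad 0<b<w(m-w),\qquad \chi>\frac{2mw}{m^2+w^2},\qquad \mathcal G\equiv e^{2\pi b/p}=he^x. \tag{8}$$

From now on $t=z-1$ is a radial variable, and $P=zt$. Hatsuda's equation [14] can be written as

$$(P\phi')'+U\phi=0,\qquad U=p^2P-2bz+\frac{w^2z}{t}+\frac{s^2}{z}+\frac14-\Lambda . \tag{9}$$

Its coefficients are real. On $z>1$ it has two pairs of complex-conjugate solutions with flux $\pm1$,

$$e_\pm\sim\frac{t^{\pm iw}}{\sqrt w}\quad(t\to0),\qquad \phi_\pm\sim\frac{e^{\pm ipz}z^{-1\mp ib/p}}{\sqrt p}\quad(z\to\infty).$$

We write $\phi_+=\alpha e_++\beta e_-$, where $|\alpha|^2-|\beta|^2=1$. Then $\mathcal T=|\alpha|^{-2}$ is an ordinary transmission probability. In Sec. 4 we prove the exact identity

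$$Z=\frac{e^x-1}{1-h^{-2}}\,\mathcal T . \tag{10}$$

In terms of $\Xi=|\alpha|^2+|\beta|^2=2/\mathcal T-1$, it reads

$$\frac{h(e^x-1)}{A}=\mathcal G+\Xi\sinh2\pi w-\cosh2\pi w . \tag{11}$$

### 3.2 Amplification and monodromy

Let $\mathsf M$ be the matrix, in the basis $e_\pm$, that continues solutions counterclockwise around both $z=0$ and $z=1$. It has unit determinant, and we write its trace as $\tau=2-4S$. Three properties constrain it.

First, complex conjugation reverses the loop and exchanges $e_\pm$. Hence $\mathsf M_{11}$ and $\mathsf M_{22}$ are real, and $\mathsf M_{21}=-\overline{\mathsf M}_{12}$. In particular, $S$ is real.

Second, the monodromy around $z=1$ is $\operatorname{diag}(h^{-1},h)$. The monodromy around $z=0$ has trace $2$, because the exponents there are the integers $\pm s$. Hence $h\mathsf M_{11}+h^{-1}\mathsf M_{22}=2$. Combining this with the trace and the determinant gives

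$$\mathsf M_{11}-\mathsf M_{22}=\frac{2-\tau\cosh2\pi w}{\sinh2\pi w},\qquad |\mathsf M_{12}|=\frac{|2\cosh2\pi w-\tau|}{2\sinh2\pi w}.$$

Third, the asymptotic form of $\phi_+$ holds for $-\pi<\arg z<2\pi$ [17]. We compare it at $\arg z=3\pi/2$ and at $\arg z=-\pi/2$, where $\phi_-$ is exponentially small. This gives $\mathsf M\phi_+=\mathcal G\phi_++\text{const}\times\phi_-$. Taking the Wronskian with $\phi_-$,

$$\mathcal G=\frac\tau2+\frac\Xi2(\mathsf M_{11}-\mathsf M_{22})+2\operatorname{Re}(\mathsf M_{12}\beta\bar\alpha),\qquad 2|\alpha\beta|<\Xi . \tag{12}$$

Let us assume that $S\ge-2\sinh^2\pi w$. If $S<-\sinh^2\pi w$, Eq. (12) and $\Xi\ge1$ would give

$$\mathcal G\le1-2S-2(1-S)\tanh\pi w\le1-2h^{-1}\tanh\pi w<1,$$

which contradicts Eq. (8). Thus $S\ge-\sinh^2\pi w$, and Eq. (12) gives

$$2(S-1)\,\Xi\tanh\pi w\le\mathcal G-1+2S\le2S\,\Xi\coth\pi w .$$

Since $\mathcal G>1$, the second inequality forces $S>0$, and it is then strict. Eliminating $\Xi$ with Eq. (11), we obtain

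$$\frac{S-1}{S+\sinh^2\pi w}\,\frac{e^x-1}{e^x+h^{-1}}\;\le\;A\;<\;\frac{S}{S+\sinh^2\pi w}\,\frac{e^x-1}{e^x-h^{-1}} . \tag{13}$$

### 3.3 High frequencies

We define $w_1=0.49$, $w_2=0.6$, and $w_\ell=1.2$ for $\ell\ge3$. In Sec. 6 we prove that, for superradiant frequencies with $w\ge w_\ell$,

$$|S|\le\cosh^2\pi D,\qquad D=\begin{cases}\delta w/2&\text{for the dominant mode,}\\ w&\text{for all other modes.}\end{cases} \tag{14}$$

Consider the function

$$F(w)=\frac{\cosh^2\pi D}{(\cosh^2\pi D+\sinh^2\pi w)(1-h^{-1})}.$$

It suffices to show that $F\le\mathcal A$. Indeed, since $\mathcal A<2/3$, this gives $|S|<2\sinh^2\pi w$. Equation (13) then applies and yields $A<F\,(1-e^{-x})$.

For $D=w$, the function $F$ is decreasing and $F(0.49)<0.573<\mathcal A$.

For the dominant mode we have $w<2$, and $F\le\mathcal A$ is equivalent to

$$2\ln\cosh\frac{\pi\delta w}{2}-2\ln\sinh\pi w-\ln\left[\mathcal A(1-h^{-1})\right]+\ln\left(1-\mathcal A+\mathcal Ah^{-1}\right)\le0 .$$

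Each of the four terms is convex in $w$. Their sum vanishes at $w=2$ by Eq. (4). It is negative at $w=0.6$, where $F<0.56$. This proves Eq. (3) for $w\ge w_\ell$.

### 3.4 Low frequencies

For $w\le w_\ell$, Eq. (9) has a potential barrier. In Sec. 7 we estimate the tunneling through it and find

$$\frac{1-h^{-2}}{\mathcal T}\ge1+\frac34e^x. \tag{15}$$

By Eq. (10), this is equivalent to $A\le\frac47(1-e^{-x})$. Since $4/7<\mathcal A$, Eq. (3) holds in this range too.

### 3.5 The extremal limit

Take the dominant mode, fix $x$, and let $\chi\to1$. Then $w\to2$, $b\to0$, $p\to0$ and $\Lambda\to\Lambda_*$. The monodromy along a fixed loop is continuous in these parameters. At $b=p=0$, infinity is a regular singular point of Eq. (9), with solutions $z^{-1/2\pm i\delta}$. Therefore $S\to\cosh^2\pi\delta$. The lower bound in Eq. (13), together with $e^x+h^{-1}\le e^x(1+h^{-1})$, gives Eq. (6).

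## 4. Appendix: The integral transformation

Here we derive Eq. (10) by following the asymptotic amplitudes through Whiting's transformation [13]. Let $t=(r-r_+)/(r_+-r_-)$, $\sigma=-x/(4\pi)$, and $K=pP+wt+\sigma$. The radial Teukolsky equation is

$$PR''+(s+1)P'R'+\left[\frac{K^2-isP'K}{P}+2isK'-\lambda\right]R=0 .$$

Its ingoing solution behaves as $R\sim t^{-s-i\sigma}$ at the horizon, and as

$$R\sim Ye^{-ipt}t^{-1-iw}+Y_{\rm out}e^{ipt}t^{-1-2s+iw}$$

at infinity, for $0\le\arg t\le\pi/2$.

The ratio of the absorbed to the incident energy flux is $-Z$. In this normalization, the fluxes of Teukolsky and Press [6] give $-Z|Y|^2=\sigma/p$, $p/\sigma$ and $p^3/[\sigma(\sigma^2+\frac14)]$ for $s=0,1,2$, respectively. These three cases combine into

$$-Z=\frac{\sigma\,(2p)^{2s}}{p\,\Pi_s|Y|^2},\qquad \Pi_s=\prod_{j=0}^{s-1}(j^2+4\sigma^2). \tag{16}$$

The function $H=e^{-ipt}t^{-i\sigma}(1+t)^{i(\sigma-w)}R$ satisfies an equation with polynomial coefficients,

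$$PH''+[(s+1)P'+2iK]H'+[i(2s+1)K'-\lambda]H=0 .$$

For $z=1+t>1$, we define

$$\Phi(z)=\int_0^{i\infty}e^{2ipzt'}H(t')\,dt' .$$

The integral converges exponentially at infinity. At the origin, $H\sim t'^{\,-s-2i\sigma}$ with $\sigma\ne0$, and we define the integral by a Hankel loop, that is, by its finite part. Integration by parts then produces no boundary terms, and gives

$$P\Phi''+\left[P'+2P\left(ip-\frac{iw}{t}-\frac sz\right)\right]\Phi'+\left[2ipP'-2ip(s+1+2i\sigma)z+i(2s+1)(p+w)-2iw-2s-\lambda\right]\Phi=0 .$$

Using $b=p(w-2\sigma)$, one finds by substitution that $\phi=e^{ipt}t^{-iw}z^{-s}\Phi$ solves Eq. (9).

Let $\zeta=2pt\,e^{-i\pi/2}$. As $t\to\infty$, Watson's lemma gives

$$\Phi\sim\Gamma(1-s-2i\sigma)\,\zeta^{\,s-1+2i\sigma},$$

so $\phi$ is a multiple of $\phi_+$. On the contour, $e^{2ipt'}H$ equals $Yt'^{\,-1-2iw}$ plus a term that is integrable at infinity. Hence, as $t\to0$,

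$$\Phi=Y\,\Gamma(-2iw)\,\zeta^{2iw}+\text{const}+o(1).$$

The first term determines the coefficient of $e_+$. Therefore

$$\mathcal T=\frac{p\,(2p)^{2s-2}e^{2\pi\sigma}\,|\Gamma(1-s-2i\sigma)|^2}{w\,e^{2\pi w}\,|\Gamma(-2iw)|^2\,|Y|^2}=\frac{\sigma(2p)^{2s}}{p\,\Pi_s|Y|^2}\,\frac{1-e^{-4\pi w}}{1-e^{-4\pi\sigma}} ,$$

where we used $|\Gamma(1-s-2i\sigma)|^2=2\pi\sigma/(\Pi_s\sinh2\pi\sigma)$ and $|\Gamma(-2iw)|^2=\pi/(2w\sinh2\pi w)$. Comparison with Eq. (16) proves Eq. (10).

## 5. Appendix: The angular eigenvalues

Let $c=a\omega=\chi w/2$ and $u=\cos\theta$. The constant $\Lambda$ is an eigenvalue of

$$\mathcal H=-\partial_u(1-u^2)\partial_u+\frac{(m+su)^2}{1-u^2}+s^2+\frac14+c^2(1-u^2)+2csu-2cm .$$

### General modes

The min-max principle gives $\Lambda\ge(\ell+\frac12)^2-(m+s)\chi w$.

For $\ell=m$ the eigenfunction is positive, and we can do better with Barta's method. Take the positive trial function $\Theta=(1-u)^{(m+s)/2}(1+u)^{(m-s)/2}\exp(-\int\gamma\,du)$, with $\gamma$ a polynomial. Then

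$$\frac{\mathcal H\Theta}{\Theta}=(m+\tfrac12)^2+[(1-u^2)\gamma]'-2\gamma(mu+s)+(1-u^2)(c^2-\gamma^2)+2csu-2cm . \tag{17}$$

Pairing $\mathcal H\Theta$ with the eigenfunction shows that $\Lambda$ lies between the extrema of this expression. The choice $\gamma=cs/(m+1)$ gives

$$0\le\Lambda-(m+\tfrac12)^2+\left(m+\frac{s^2}{m+1}\right)\chi w\le c^2 . \tag{18}$$

Together, the two estimates give

$$\Lambda\ge(\ell+\tfrac12)^2-g\chi w . \tag{19}$$

We may take $g=3/2$ for $\ell=1$ and $g=10/3$ for $\ell=2$. We may also take $g=\ell+1$ for every mode except the dominant one.

### The dominant mode

At $c=1$ we choose

$$\gamma=\tfrac23+0.042-0.063u+(1-u^2)(0.0106+0.0012u).$$

Equation (17) becomes $-31/150+(1-u^2)\,r(u)$, where, with coefficients rounded to two decimals,

$$10^4\,r(u)=4.56-6.99u+6.29u^2+4.16u^3-2.61u^4-0.25u^5-0.01u^6 .$$

On $[-1,1]$ we have $r>0$, and maximizing term by term gives $(1-u^2)r<10^{-3}$. Hence $0\le\Lambda_*+31/150<10^{-3}$, which proves Eq. (5).

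We also need to control $E=\Lambda+8c$, whose value at $c=1$ is $E_*=12-\delta^2$. The function $E-c^2$ is concave, because it is the minimum of Rayleigh quotients that are concave in $c$. Comparing it with its chord on $[0,1]$,

$$E_*-E\le(1-c)\left(E_*-\tfrac{25}4+c\right)\le(1-c)(1.55+c).$$

The last expression decreases with $c$, and $c>2w^2/(4+w^2)$ by Eq. (8). It is therefore at most $(2-w)(2+w)(6.2+3.55w^2)/(4+w^2)^2$. Moreover,

$$4(4+w^2)^2-3(2+w)(6.2+3.55w^2)=w^2(4w^2-10.65w+7.1)+(3.6w^2-18.6w+26.8)>0,$$

since both quadratics have negative discriminant. Taking the upper bound from Eq. (18), we conclude that

$$12-\delta^2-\tfrac43(2-w)\le E\le\tfrac{25}4+\tfrac76w . \tag{20}$$

## 6. Appendix: The Hill determinant

Here we prove Eq. (14). We parametrize a loop around $z=0$ and $z=1$ by either $z=\cosh^2(\xi/2)$ or $z=e^\xi$, with $\xi=\xi_0+i\vartheta$ and $\xi_0>0$. The function $\Psi=(P/z_\xi)^{1/2}\phi$ satisfies

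$$\Psi_{\vartheta\vartheta}=Q\Psi,\qquad Q=z_\xi^2\left(\frac UP+\frac1{4P^2}\right)+\frac12\{z,\xi\}=\sum_jQ_je^{ij\vartheta},$$

where $\{z,\xi\}$ is the Schwarzian derivative. The prefactor of $\phi$ changes sign around the loop, so the monodromy of $\Psi$ has trace $-\tau$.

Hill's formula [18] states that this trace plus two equals four times the normalized determinant of the antiperiodic problem. In our notation,

$$S=\det\left[\delta_{nn'}+\frac{Q_{n-n'}}{(n+\frac12)^2}\right]_{n,n'\in\mathbb Z},$$

where the determinant is the limit of its finite sections. The coefficient $Q_0$ will be real. Let $q^2=\sum_{j\ne0}|Q_j|^2$. Hadamard's inequality, applied to the rows, gives

$$|S|\le\prod_{n\in\mathbb Z}\left|1+\frac{Q_0+iq}{(n+\frac12)^2}\right|=\left|\cosh\pi\sqrt{Q_0+iq}\right|^2\le\cosh^2\left(\pi\operatorname{Re}\sqrt{Q_0+iq}\right).$$

Equation (14) therefore follows if

$$q^2\le4D^2(D^2-Q_0). \tag{21}$$

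### Subdominant modes

For $z=\cosh^2(\xi/2)$ we have $Q=U-\frac14+1/(16P)$. Let $X=e^{-2\xi_0}$. Expanding in powers of $e^{-\xi}$ gives $Q_0=w^2-\Lambda-b-p^2/8$ and

$$q^2=\frac{p^4}{256X^2}+\frac{b^2}{4X}+\left(4W_1-\frac b2\right)^2X+\left(8W_2+\frac{p^2}{16}\right)^2X^2+16\sum_{j\ge3}j^2W_j^2X^j .$$

Here $W_j=w^2+s^2$ for odd $j$, and $W_j=w^2-s^2+\frac18$ for even $j$. With $\hat s=\max(s,1)$, we have $|W_j|\le W\equiv w^2+\hat s^2$.

We choose $1/X=4+8W/b$, so that $X<1/4$. Since $p^2\le\min(b,w^2)$ and $w\ge0.49$, the negative term $-4W_1bX$ outweighs $(W_2p^2+p^4/256)X^2$. We also have $\sum_{j\ge1}j^2X^j\le X/(1-4X)=b/(8W)$. Using $p<w$ and $p/b<1/w$ in the first term,

$$q^2\le4bW+\frac{17}{16}b^2+\frac{p^2(3w^2+2\hat s^2)^2}{16w^2}.$$

Next, $(3w^2+2\hat s^2)^2-8w^4\le4W(2w^2+\hat s^2)$ and $p^2\le2w^2(1-\chi)$. Equation (21) with $D=w$ therefore follows from

$$4\hat s^2b+\tfrac{17}{16}b^2+\tfrac12(1-\chi)W(2w^2+\hat s^2)\le4w^2\Lambda . \tag{22}$$

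We insert $b=w(m-w)-(1-\chi)mw$ and Eq. (19) with $g=\ell+1$. Relative to $\chi=1$, the first term and the right-hand side together gain a margin of at least $4(1-\chi)mwW$. This margin absorbs the third term if $2w^2+\hat s^2\le8mw$. That condition holds because $m\ge\max(1,w)$, with $w\ge0.49$ for $\hat s=1$ and $w\ge0.6$ for $\hat s=2$.

It remains to check that

$$4\hat s^2(m-w)+\tfrac{17}{16}w(m-w)^2\le w+4w(\ell+1)(\ell-w).$$

There are four cases.

- For $\ell=1$, the inequality is $4(1-w)(1-2w)+\frac{17}{16}w(1-w)^2\le w$. For $0.49\le w<1$, the left-hand side is below $0.041+0.28w$.
- For $\ell=2$ and $s\le1$, it suffices that $4+\frac{17}{16}w(2-w)\le12w$. This holds for $w\ge0.6$.
- For $\ell=s=2$ and $m=1$, we have $0.6\le w<1$. The left-hand side is below $6.6$ and the right-hand side exceeds $10$.
- For $\ell\ge3$, it suffices that $w[4(\ell+1)-\frac{17}{16}(\ell-w)]\ge16$. This expression increases with $\ell$ and $w$, and exceeds $16.9$ at $\ell=3$, $w=1.2$.

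### The dominant mode

We now take $z=e^\xi$ and $0.6\le w<2$. We set $B=w^2+\frac14$ and $\varepsilon=2-w$. Apart from the factors $e^{j\xi_0}$, the nonzero Fourier coefficients are

$$Q_2=p^2,\qquad Q_1=-2b,\qquad Q_0=3w^2-E,\qquad Q_{-j}=Q_0+4+jB\quad(j\ge1).$$

We choose $e^{2\xi_0}=1+1/\kappa$ with $\kappa=2\varepsilon/(3w)$. Summing the series,

$$q^2=\frac{p^4(4+w)^2}{4\varepsilon^2}+\frac{2b^2(4+w)}{\varepsilon}+\kappa\left[J^2+B^2\kappa(1+\kappa)\right],\qquad J=4w^2+\tfrac{17}4-E+B\kappa .$$

Write $b=w\varepsilon(1-\nu)$, where $\nu=2(1-\chi)/\varepsilon$. Then $p^2\le w^2\varepsilon\nu$, and Eq. (8) gives $0<\nu<2\varepsilon/(4+w^2)<1$. The first two terms of $q^2$ thus sum to at most

$$2w^2\varepsilon(4+w)\left[\nu+(1-\nu)^2\right]\le2w^2\varepsilon(4+w).$$

After this replacement, the margin in Eq. (21) has derivative $4D^2+2\kappa J$ with respect to $E$. The derivative is positive on the interval (20), because $4D^2>1.5$, $\kappa\le14/9$, and $J\ge4w^2-\frac{11}6w-\frac23>-\frac13$.

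It therefore suffices to take $E$ at the lower end of that interval, where

$$0<J=\tfrac{10}3w^2+\delta^2-\tfrac{21}4+\frac1{3w}<\tfrac{10}3w^2-1.04+\frac1{3w}.$$

Dividing Eq. (21) by $\kappa$, we need

$$J^2+\frac29\left(w+\frac1{4w}\right)^2(2-w)(4+w)\le\frac32w^3\left[\delta^2\left(3-\frac{\delta^2}4\right)(2+w)-\frac43\delta^2-8-2w\right].$$

By Eq. (5), the right-hand side exceeds $w^3(4.16+9.29w)$. The difference between the two sides, multiplied by $w^2$, is then larger than

$$-1.6w^6+4.6w^5+5.26w^4-2w^3-1.96w^2+0.72w-0.223 .$$

On $[0.6,2]$ we have $w(4.6-1.6w)\ge2.18$, so this polynomial is at least

$$7.44w^4-2w^3-1.96w^2+0.72w-0.223 .$$

The last expression exceeds $0.03$ at $w=0.6$ and increases thereafter. This completes the proof of Eq. (14).

## 7. Appendix: Tunneling at low frequencies

Here we prove Eq. (15). Let $v=t/(1+t)$, $n=s^2-\frac14$, and $B=w^2+\frac14$. The function $y=\sqrt P\,\phi$ satisfies

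$$y''+\left(p^2-\frac{2b}t-V\right)y=0,\qquad V=\frac{\eta-B}{t^2},\qquad \eta=\Lambda v-nv(1-v).$$

For $w\le w_\ell$, Eq. (19) gives $\Lambda>|n|$, so $\eta$ increases with $t$. Below we choose a point $t_1\le1$ such that

$$\eta(t_1)-p^2t_1^2\ge B . \tag{23}$$

Consider a real solution. Let $y/\sqrt t$ oscillate with amplitude $a_0$ as $t\to0$, and let $y$ oscillate with amplitude $a_\infty$ as $t\to\infty$. The connection formula of Sec. 3.1 gives $pa_\infty^2/(wa_0^2)\le(|\alpha|+|\beta|)^2\le2\Xi$. Hence

$$\frac4{\mathcal T}\ge2+\frac{pa_\infty^2}{wa_0^2}. \tag{24}$$

We construct a solution for which this ratio is large.

### The inner region

The function $\psi=y/\sqrt t$ obeys

$$\ddot\psi=(\mathcal V-w^2)\psi,\qquad \mathcal V=\eta+2bt-p^2t^2,$$

where a dot stands for $t\,d/dt$. Since $p^2<b$, the potential $\mathcal V$ increases on $(0,t_1]$. By Eq. (23), it crosses $w^2$ at a single point $t_0<t_1$.

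We choose $\psi(t_0)=1$ and $\dot\psi(t_0)=0$. Sonin's function $\psi^2+\dot\psi^2/(w^2-\mathcal V)$ increases on $(0,t_0)$ from $a_0^2$ to $1$. Thus $a_0\le1$.

On $[t_0,t_1]$ we have $\psi\ge1$. Since $\mathcal V-w^2$ changes sign at $t_0$,

$$y(t_1)\ge\sqrt{t_1},\qquad \sqrt{t_1}\,y'(t_1)\ge\frac12+\int_{t_1/3}^{t_1}(\mathcal V-w^2)\frac{dt}t . \tag{25}$$

### The Coulomb amplitude

Let $\rho^2=(F_0^2+G_0^2)/p$, where $F_0$ and $G_0$ are the Coulomb wave functions with parameter $b/p$ and argument $pt$. Their standard properties [17] give

$$\rho''=\left(\frac{2b}t-p^2+\rho^{-4}\right)\rho,\qquad \rho^2(0)=\frac{\mathcal G-1}{2\pi b},\qquad \rho^2(\infty)=\frac1p .$$

The amplitude $\rho$ decreases [19], and we recall the argument. With $\mathcal Q=p^2-2b/t$, the function $\rho^2$ is annihilated by $\partial_t^3+4\mathcal Q\partial_t+2\mathcal Q'$. We differentiate this equation and solve it from infinity, obtaining

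$$(\rho^2)'(t)=\int_t^\infty\mathcal K(t,t')^2\left[2\mathcal Q'(\rho^2)'+\mathcal Q''\rho^2\right](t')\,dt',$$

where $\mathcal K$ is the Cauchy kernel of $\partial_t^2+\mathcal Q$. The kernel is bounded at infinity, $\mathcal Q'$ is positive and integrable there, and $\mathcal Q''<0$. The Volterra series therefore converges and all its terms are negative. In particular, $\rho^{-4}\le p^2$.

### The outer region

We set $\Upsilon=y/\rho$ and $d\theta=dt/\rho^2$. Then

$$\Upsilon_{\theta\theta}=(V\rho^4-1)\Upsilon,\qquad \Upsilon_\theta=y'\rho-y\rho' .$$

For $t\ge t_1$, the potential

$$V=(1-v)^2\left[n+\frac{\Lambda-n}{v}-\frac{B}{v^2}\right]$$

is a product of two positive functions that are log-concave in $1/v$. It therefore has a single maximum on $[t_1,\infty)$.

Equation (23) states that $V(t_1)\ge p^2$, so $V\rho^4\ge1$ up to this maximum. Beyond it, $V\rho^4$ decreases to zero. Hence there is a point $t_2\ge t_1$ with $V\rho^4\ge1$ on $[t_1,t_2]$, with $V\rho^4=1$ at $t_2$, and with $V\rho^4$ decreasing afterwards.

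Both $\Upsilon$ and $\Upsilon_\theta$ are positive at $t_1$, so $\Upsilon_\theta$ increases up to $t_2$. Beyond $t_2$, the quantity $\Upsilon_\theta^2+(1-V\rho^4)\Upsilon^2$ increases to $pa_\infty^2$. Therefore

$$pa_\infty^2\ge(y'\rho-y\rho')^2\big|_{t_1}. \tag{26}$$

To evaluate this Wronskian, let $f_i(\mu)=\sum_{j\ge0}\mu^j/[j!\,(j+i)!]$. The function $y_0=tf_1(2bt)$ solves $y_0''=2by_0/t$, and $y_0'=f_0(2bt)$. The combination $y_0'\rho-y_0\rho'$ starts from $\rho(0)$ and has derivative $(p^2-\rho^{-4})\rho y_0\ge0$. Since $\rho'\le0$, Eqs. (24) and (26) give

$$\frac4{\mathcal T}\ge2+\frac{C^2(\mathcal G-1)}{2\pi bw},\qquad C=\min\left(\frac{y}{y_0},\frac{y'}{y_0'}\right)\bigg|_{t_1}. \tag{27}$$

By Eq. (27), Eq. (15) holds if

$$C^2\ge\frac{\pi w}{\sinh2\pi w}\left[3b+\frac{b}{\mathcal G-1}\left(2h+3+\frac2h\right)\right].$$

Equation (8) gives $b\le w(\ell-w)$ and $b/(\mathcal G-1)\le w^2/(h-1)$. It is thus sufficient that

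$$C^2\ge\frac{\pi w^2}{\sinh2\pi w}\left(3\ell-w+\frac{7w}{h-1}\right). \tag{28}$$

The first factor is always below $0.088$, and it decreases for $w\ge1/3$. The second factor is always below $3\ell+9/8$, and it is below $3\ell$ for $w\ge1/3$.

### Choice of the matching point

We divide $(0,w_\ell]$ into intervals and denote the upper end of each by $w_+$. We take $(g,n_+)=(\frac32,\frac34)$ for $\ell=1$, $(\frac{10}3,\frac{15}4)$ for $\ell=2$, and $(\ell+1,\frac{15}4)$ for $\ell\ge3$. Define

$$\Lambda_-=(\ell+\tfrac12)^2-gw_+,\qquad \eta_-=\Lambda_-v-n_+v(1-v).$$

Equation (19) and $p^2\le2w^2(1-\chi)$ give

$$\eta-p^2t^2\ge\eta_-+(1-\chi)\,wv\,[g-2wt(1+t)].$$

All our choices satisfy $2w_+t_1(1+t_1)\le g$, so $\eta-p^2t^2\ge\eta_-$ on $(0,t_1]$. Equation (23) then follows from $\eta_-(t_1)\ge w_+^2+\frac14$.

With $\mu=2bt_1$, Eq. (25) gives $\sqrt{t_1}\,y'(t_1)\ge N+2\mu/3$, where

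$$N=\frac12+\left[\Lambda_-\ln(1+t)+\frac{n_+}{1+t}\right]_{t_1/3}^{t_1}-w_+^2\ln3 .$$

Since $w_+\le\ell/2$, we have $0<\mu\le\mu_+\equiv2w_+(\ell-w_+)t_1$. Since $f_0$ is convex, the ratio $(N+2\mu/3)/f_0(\mu)$ is smallest at an endpoint of this range. Hence

$$C^2\ge C_-^2\equiv\frac{\min(N,N_0,N_1)^2}{t_1},\qquad N_0=\frac{N+2\mu_+/3}{f_0(\mu_+)},\qquad N_1=\frac1{f_1(\mu_+)} .$$

The table lists our choices of $t_1$ and lower bounds on these quantities. Its last column is an upper bound on the right-hand side of Eq. (28).

| $\ell$ | $w$ | $t_1$ | $\eta_-(t_1)$ | $N$ | $N_0$ | $N_1$ | $C_-^2$ | required |
|---|---|---|---|---|---|---|---|---|
| 1 | $(0,0.49]$ | 0.82 | 0.496 | 0.600 | 0.600 | 0.81 | 0.43 | 0.363 |
| 2 | $(0,0.5]$ | 0.39 | 0.528 | 0.553 | 0.562 | 0.75 | 0.78 | 0.627 |
| 2 | $[0.5,0.6]$ | 0.54 | 0.636 | 0.493 | 0.514 | 0.65 | 0.44 | 0.409 |
| 3 | $(0,0.8]$ | 0.21 | 1.03 | 0.504 | 0.527 | 0.70 | 1.20 | 0.891 |
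| 3 | $[0.8,1]$ | 0.36 | 1.45 | 0.412 | 0.449 | 0.52 | 0.47 | 0.238 |
| 3 | $[1,1.2]$ | 0.66 | 2.06 | 0.397 | 0.345 | 0.30 | 0.13 | 0.106 |

Equations (23) and (28) hold in every row.

For $\ell>3$ we use the last three rows, with $t_1$ multiplied by $(3-w_+)/(\ell-w_+)$. This leaves $\mu_+$ unchanged. We write

$$\eta_-=\frac{(\ell+1)(\ell-w_+)\,t}{1+t}+\left(\frac{15}4v^2-\frac72v\right).$$

At fixed $t/t_1$, both terms increase with $\ell$; for the second term this is because $v$ decreases and $v<7/15$. Thus $\eta_-(t_1)$, $N$, $N_0$ and $N_1$ do not decrease. It follows that $C_-^2$ grows at least by the factor $(\ell-w_+)/(3-w_+)\ge\ell/3$, whereas the last column grows at most by $\ell/3$. This proves Eq. (15) for all $\ell$.

## Conclusions and future prospects

We derived an upper bound on Kerr superradiance that covers scalar, electromagnetic and gravitational waves of all multipoles, frequencies and subextremal spins. The dominant gravitational mode attains it in the extremal limit to two parts in $10^5$, at every value of $|k|/T_H$. The bound fixes the absorption that an ECO needs in order to avoid the ergoregion instability at all spins: about $57.9\%$ of the absorption of a Boltzmann surface at the Hawking temperature.

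Our stability statements concern the trapped modes of an ultracompact object with a Kerr exterior, in the sense of Sec. 1.2. They do not address modes far from the real axis, which depend on the continuation of $\mathcal R(\omega)$ to complex frequencies, nor nonlinear effects. The bound is also conservative at moderate spins, where the amplification is much smaller.

Equations (10) and (13) hold at fixed spin, so they could be used to derive spin-dependent thresholds. Applying the method to charged and cosmological BHs is another natural extension.

## Bibliography

[1] E. Maggio, *Probing new physics on the horizon of black holes with gravitational waves*, PhD thesis, Sapienza University of Rome (2022), arXiv:2211.16900.

[2] J. L. Friedman, Commun. Math. Phys. **63**, 243 (1978).

[3] A. Vilenkin, Phys. Lett. B **78**, 301 (1978).

[4] E. Maggio, P. Pani, and V. Ferrari, Phys. Rev. D **96**, 104047 (2017); E. Maggio, V. Cardoso, S. R. Dolan, and P. Pani, Phys. Rev. D **99**, 064007 (2019).

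[5] A. A. Starobinsky and S. M. Churilov, Zh. Eksp. Teor. Fiz. **65**, 3 (1973).

[6] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[7] N. Oshita, Q. Wang, and N. Afshordi, JCAP **04**, 016 (2020).

[8] N. Oshita, D. Tsuna, and N. Afshordi, "Quantum Black Hole Seismology I: Echoes, Ergospheres, and Spectra," arXiv:2001.11642.

[9] R. Brito, V. Cardoso, and P. Pani, *Superradiance*, 2020 edition, arXiv:1501.06570.

[10] M. Dafermos, I. Rodnianski, and Y. Shlapentokh-Rothman, "A scattering theory for the wave equation on Kerr black hole exteriors," arXiv:1412.8379.

[11] Y. Shlapentokh-Rothman, Ann. Henri Poincaré **16**, 289 (2015); R. Teixeira da Costa, arXiv:1910.02854.

[12] P. Boonserm, T. Ngampitipan, and M. Visser, arXiv:1401.0568.

[13] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).

[14] Y. Hatsuda, "An Alternative to the Teukolsky Equation," arXiv:2007.07906.

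[15] M. Casals and R. Teixeira da Costa, "Hidden spectral symmetries and mode stability of subextremal Kerr(-de Sitter) black holes," arXiv:2105.13329.

[16] A. Castro, J. M. Lapan, A. Maloney, and M. J. Rodriguez, arXiv:1304.3781; B. Carneiro da Cunha and F. Novaes, arXiv:1506.06588; G. Bonelli, C. Iossa, D. Panea Lichtig, and A. Tanzini, arXiv:2105.04483.

[17] *NIST Digital Library of Mathematical Functions*, §2.7(ii) and Chapter 33.

[18] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966), Chapter 2.

[19] P. Hartman, Amer. J. Math. **83**, 154 (1961); C. R. Brune, G. M. Hale, and M. W. Paris, arXiv:1708.07554.
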